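\documentclass[a4paper,11pt]{article}
\pdfoutput=1
\usepackage{jheppub}
\usepackage[T1]{fontenc}
\usepackage{braket}

\title{Quantum vacuum effects on a collapsing null shell in four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We calculate the renormalized stress-energy tensor on and just behind a thin shell of null dust that collapses to a four-dimensional black hole. The state is the in-vacuum, the matter is any unitary conformal field theory, and no equation of state or $s$-wave truncation is used. The expansion parameters are $v/r$ and $Mv/r^2$, where $v$ is the advanced time since the arrival of the shell, so the results also hold far inside the Schwarzschild radius. In the thin-shell limit, the component that governs the motion of the layer enclosing a mass $m$ is $\braket{T_{rr}}=-c\,m_p^2m/2\pi^2r^5$, where $c$ is the central charge. The vacuum therefore violates the null energy condition and slows the shell. This component is set to zero in the static models that predict a bounce below an inner horizon. Contrary to those models, the mass function next to the shell grows inward and the apparent horizon is displaced outward. The metric function does contain a repulsive term $8\gamma m_p^2M^2/3\pi r^4$, but it is subleading. We find $\gamma$ in closed form and obtain the sharp bounds $2c/3\le\gamma\le13c/12$.}

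\begin{document}
\maketitle
\flushbottom

\section{Introduction}

In general relativity, a collapse that has produced a trapped surface cannot be continued indefinitely if the matter obeys the null energy condition \cite{OS,Penrose}. Quantum fields need not obey this condition. It has therefore long been suspected that their backreaction replaces the singularity by a regular core bounded by an inner horizon, as in \cite{Hayward}. To test this idea one needs the stress-energy tensor of the vacuum at the position of the collapsing matter.

Shafiee and Bahrampour \cite{SB}, following Abedi and Arfaei \cite{AA}, studied the question for a thin shell of dust. Outside the shell they adopted a static tensor, built from the conformal anomaly and an approximation to the vacuum polarization in the Unruh state, and invariant under radial boosts, $\rho=-p_\Vert$. It leads to
\begin{equation}\label{SBmetric}
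-g_{tt}=g^{rr}=1-\frac{2M}{r}+\frac{c_1m_p^2}{r^2}+\frac{c_2m_p^2M}{r^3}+\frac{c_3m_p^2M^2}{r^4},
\end{equation}
with $c_i>0$ for their field content. This geometry has an outer horizon slightly below $2M$ and an inner horizon at $r\sim(m_p^2M)^{1/3}$. They concluded that a shell with zero or very small rest mass bounces below the inner horizon, whereas other trapped shells reach the singularity. The geometry was studied further in \cite{SS}, and the same boost invariance underlies the anomaly-sourced solutions of \cite{CCO}. However, boost invariance is an assumption. Moreover, the Unruh state describes the field long after the shell has passed, and there is no reason for it to apply next to the shell.

The appropriate state is the in-vacuum, in which nothing but the shell comes in from past null infinity. Its stress-energy tensor is known exactly in two dimensions \cite{Hiscock}. In four dimensions, a numerical mode-sum method has been developed for a scalar field outside the horizon \cite{Anderson,Siahmazgi}. Other recent work treats static shells \cite{Arrechea}, the Schwarzschild interior \cite{Jiang}, quasi-stationary evaporation \cite{delRio}, and null-shell collapse in effective models \cite{LT1,LT2,Endpoint}. The earlier work closest to our approach is that of Frolov and Vilkovisky \cite{FV}, who studied a null shell with an effective action truncated at second order in the curvature. To our knowledge, the four-dimensional in-vacuum tensor has not been determined on a shell that is falling through and beyond its Schwarzschild radius.

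In this paper we determine it for a shell of zero rest mass, the case in which \cite{SB} finds a regular black hole. In section \ref{sec:stress} we show that near the shell the mass enters only through $Mv/r^2$, where $v$ is the advanced time since the arrival of the shell. This parameter is small for a thin shell however large $M/r$ may be. Consequently, every term of the corrected metric that survives as $v\to0$ is fixed by the two- and three-point functions of the stress-energy tensor in flat space. We evaluate both contributions for an arbitrary unitary conformal field theory, free or interacting. The result is \eqref{final}.

In section \ref{sec:geometry} we solve Einstein's equations with this source. The metric \eqref{metricresult} replaces \eqref{SBmetric} near the shell, and its leading correction has the opposite sign. In section \ref{sec:collapse} we obtain the equation of motion \eqref{eom} of the shell, which is exact in $M/r$ in the thin-shell limit. We also show that the dependence on the rest mass found in \cite{SB} comes from a choice of sign in the junction condition.

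As in \cite{SB}, we work to first order in $\hbar$. This describes the collapse for $r\gg(c\,m_p^2M)^{1/3}$ and does not decide what happens at smaller radii. Gravitons are not included. We set $G$ and the speed of light to one and display $m_p^2=\hbar$ to mark the quantum terms. The signature is $(-+++)$.

\section{Vacuum stress-energy tensor near the shell}\label{sec:stress}

The classical collapse of null dust is described by the Vaidya metric
\begin{equation}\label{vaidya}
ds^2=-f\,dv^2+2\,dv\,dr+r^2d\Omega^2,\qquad f=1-\frac{2m(v)}{r}.
\end{equation}
The function $m$ vanishes for $v\le0$, is non-decreasing, and equals $M$ for $v\ge\Delta$. We call the limit $m=M\theta(v)$ the sharp shell.

We use two known facts about unitary conformal field theories in four dimensions. First, the three-point function of $T_{\mu\nu}$ is a linear combination of those of a conformal scalar, a Weyl fermion and a Maxwell field \cite{OP}. Second, the coefficients $n_0$, $n_{1/2}$, $n_1$ of this combination are non-negative \cite{HM,HLMPR}. In a free theory they count the fields. They fix the central charges,
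\begin{equation}\label{charges}
c=\frac{n_0+3n_{1/2}+12n_1}{120}>0,\qquad a=\frac{2n_0+11n_{1/2}+124n_1}{720},
\end{equation}
and with them the conformal anomaly. With $E_4$ the Euler density, we have behind the shell
\begin{equation}\label{anomaly}
T\equiv\braket{T^\mu_\mu}=\frac{m_p^2}{16\pi^2}\big(c\,C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}-aE_4\big)=\frac{3(c-a)m_p^2M^2}{\pi^2r^6}.
\end{equation}

By spherical symmetry, three further components remain,
\begin{equation}
N=\braket{T_{rr}},\qquad P=\braket{T^v{}_v},\qquad \Phi=\braket{T^r{}_v}.
\end{equation}
In terms of them, $\braket{T^r{}_r}=P+fN$ and $2\braket{T^\theta{}_\theta}=T-2P-fN$. The vector $\partial_r$ is null and tangent to the world lines of the dust, and radial boost invariance would require $N=0$. Behind the shell, the conservation equations read
\begin{subequations}\label{cons}
\begin{align}
\frac{1}{r^4}\partial_r(r^4P)&=\frac{T}{r}-\partial_vN-\frac{1}{r^3}\partial_r(r^3fN)-\frac{M}{r^2}N,\label{consr}\\
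\frac{1}{r^2}\partial_r(r^2\Phi)&=-\partial_vP.\label{consv}
\end{align}
\end{subequations}

None of our results depends on the renormalization scheme. The variation of an $R^2$ counterterm vanishes because $R=0$ for \eqref{vaidya}. The variation of a $C^2$ counterterm, which also controls the dependence on the renormalization scale, is the Bach tensor. It vanishes behind the shell, and its $rr$ component vanishes within the shell as well.

To find the small parameters of the problem, fix a point $(v_0,r_0)$ with $0<v_0<2r_0$ and put
\begin{equation}
w=\frac{v}{v_0},\qquad x=\frac{r_0}{r},\qquad \epsilon=\frac{Mv_0}{r_0^2},\qquad \eta=\frac{v_0}{r_0}.
\end{equation}
Then \eqref{vaidya} is exactly $ds^2=v_0r_0\,x^{-2}d\hat s^2$, where
\begin{equation}\label{hat}
d\hat s^2=-2\,dw\,dx+(H-\eta x^2)\,dw^2+\eta^{-1}d\Omega^2,\qquad H=2\epsilon\,\frac{m(v_0w)}{M}\,x^3 .
\end{equation}
The chosen point is at $w=x=1$, and past null infinity is the null surface $x=0$. In normal coordinates $\mathbf y$ on the sphere, $\eta^{-1}d\Omega^2$ is analytic in $\eta$ and reduces to $d\mathbf y^2$ at $\eta=0$. Thus $v_0\to0$ is a Penrose limit \cite{PenroseLimit} along the ingoing ray, and the limiting metric is flat.

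For $H=0$ the metric \eqref{hat} is conformally flat. Its conformal vacuum extends smoothly to $x<0$ and becomes the Minkowski vacuum at $\eta=0$. The in-vacuum is, by definition, the state that agrees with this one on $x=0$ and for $w<0$. We therefore obtain it by setting $H=0$ for $x<0$ and taking the retarded response to $H$. The part of the past of the chosen point in which $H\ne0$ is bounded, uniformly for small $\epsilon$ and $\eta$, and there $H=O(\epsilon)$. The problem has become a weak-field problem, even if $r_0\ll M$.

Ordinary perturbation theory in the metric, which we use as an asymptotic expansion, now gives a series in $\epsilon$ and $\eta$. There is no term of order $\epsilon^0$, since \eqref{vaidya} is flat for $M=0$. Returning to $v$ and $r$ and dropping the subscript $0$, we find
\begin{equation}\label{series}
N=\frac{m_p^2}{vr^3}\sum N_{nj}\,\epsilon^n\eta^j,\qquad
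P=\frac{m_p^2}{v^2r^2}\sum P_{nj}\,\epsilon^n\eta^j,\qquad
\Phi=\frac{m_p^2}{v^3r}\sum \Phi_{nj}\,\epsilon^n\eta^j,
\end{equation}
with $n\ge1$ and $j\ge0$. These hold behind the shell, and the first also holds within it. The coefficients depend only on the theory and on the shape of the profile. For the sharp shell they are constants. Since $\epsilon$ and $\eta$ are both proportional to $v$, the only terms of $N$ and $P$ that survive as $v\to0$ are $N_{10}$, $P_{10}$, $P_{11}$ and $P_{20}$. We shall sum all the terms with $n=1$, and then obtain $P_{20}$ from $N_{20}$.

The terms with $n=1$ are linear in $M$. They follow from the linear response of a conformal theory about Minkowski space \cite{Horowitz,BV}, which for $R=0$ is
\begin{equation}\label{linresp}
\braket{T_{\mu\nu}}^{(1)}=\frac{c\,m_p^2}{4\pi^2}\,\partial^\rho\partial^\sigma\ln(-\Box/\mu^2)\,C_{\mu\rho\nu\sigma}.
\end{equation}
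Away from coincident points, the retarded kernel of $\ln(-\Box/\mu^2)$ is $-(2/\pi)\,\theta(t-t')\,\delta'(s)$, where $s=(t-t')^2-|\mathbf x-\mathbf x'|^2$ and $t=v-r$.

For the sharp shell, the Weyl tensor is $\theta(v)$ times the linearized Schwarzschild tensor $C^S$. The Cartesian components of $C^S$ have the form $r^{-3}Y_2$, with $Y_2$ a spherical harmonic of degree two. We therefore need only the function $h$ defined by $\ln(-\Box/\mu^2)[\theta(v)r^{-3}Y_2]=h(v,r)Y_2$. Differentiating with respect to time replaces $\theta(v)$ by $\delta(v)$. For a source point on $v'=0$, at an angle $\arccos\zeta$ from the field point,
\begin{equation}
s=Br'-A,\qquad A=v(2r-v),\qquad B=2\big(v-r(1-\zeta)\big).
\end{equation}
For $0<v<2r$ we have $A>0$ and $\int_0^\infty\delta'(Br'-A)\,dr'/r'=\theta(B)/A^2$. Hence
\begin{equation}
\partial_vh=-\frac{4}{A^2}\int_{1-v/r}^1\frac{3\zeta^2-1}{2}\,d\zeta=-\frac{2(r-v)}{r^3A}=-\frac{\partial_v\ln A}{r^3}.
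\end{equation}
On dimensional grounds, $r^3h+\ln(\mu^2r^2)$ depends only on $v/r$. This fixes $h=-r^{-3}\ln(\mu^2A)$, up to a constant that can be absorbed in $\mu$.

Now $A=r^2-t^2=X^\mu X_\mu$, where $X^\mu$ is the position relative to the event at which the shell reaches the center. Since $C^S$ is traceless and divergence-free, \eqref{linresp} becomes
\begin{equation}\label{covlin}
\braket{T_{\mu\nu}}^{(1)}=\frac{c\,m_p^2}{\pi^2}\,\frac{C^S_{\mu\rho\nu\sigma}X^\rho X^\sigma}{(X^\lambda X_\lambda)^2}.
\end{equation}
The orthonormal components are $C^S_{trtr}=-2M/r^3$ and $C^S_{t\theta t\theta}=-C^S_{r\theta r\theta}=M/r^3$. Using $r\,dt-t\,dr=r\,dv-v\,dr$, we get
\begin{equation}\label{lin}
\braket{T_{\mu\nu}}^{(1)}dx^\mu dx^\nu=-\frac{c\,m_p^2M}{\pi^2r^3}\bigg[\frac{2\,(r\,dv-v\,dr)^2}{v^2(2r-v)^2}+\frac{r^2d\Omega^2}{v(2r-v)}\bigg].
\end{equation}

At this order a general profile is a superposition of sharp shells. The component $N^{(1)}$ contains no term concentrated on $v=0$, because such a term would produce $\partial_vm/r^4$ or higher derivatives, which carry negative powers of $\eta$ and are absent from \eqref{series}. Therefore, both within and behind the shell,
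\begin{equation}
N^{(1)}=-\frac{2c\,m_p^2}{\pi^2r^3}\int_0^v\frac{dm(v')}{(2r-v+v')^2}.
\end{equation}
Together with \eqref{series}, this gives for the full nonlinear background
\begin{equation}\label{Nshell}
\braket{T_{rr}}=-\frac{c\,m_p^2}{2\pi^2r^5}\Big[m(v)+M\,O(\epsilon+\eta)\Big].
\end{equation}
For $0\le v\le\Delta$ the error vanishes as $\Delta\to0$ at any fixed $r>0$. The limit does not depend on the shape of the profile and receives no corrections in $M/r$. It is negative wherever $m>0$, so both the null energy condition and radial boost invariance fail on the shell.

We turn to $N_{20}$ for the sharp shell. We set $\eta=0$ in \eqref{hat}, so that $H=2\epsilon\,\theta(w)\theta(x)x^3$ perturbs flat space, and calculate $\braket{\hat T_{xx}}$ at order $H^2$. In this calculation $m_p=1$.

No local term contributes at this order. Under the boost $x\to\kappa x$, $w\to w/\kappa$, we have $H\to\kappa^2H$. A local term in $\hat T_{xx}$ with $n$ factors of $H$ must therefore carry at least $2n+2$ lower indices $x$, on derivatives or on an operator, while its dimension is four. This is impossible for $n=2$. For $n=1$ it requires an operator whose dimension does not exceed its spin, and unitarity allows only the identity. It follows that neither renormalization nor the anomalous transformation from $d\hat s^2$ to $ds^2$ affects the order $H^2$, and that $N_{20}\epsilon^2$ is the value of $\braket{\hat T_{xx}}^{(2)}$ at $w=x=1$. Since $H$ couples to $\hat T_{xx}$, it also follows that $N_{20}$ is fixed by $\braket{\hat T_{xx}\hat T_{xx}\hat T_{xx}}$ at separated points. Thus $N_{20}$ is linear in the $n_s$, and it suffices to treat the three free fields.

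The metric is a product of the $(w,x)$ plane and the flat transverse plane. A mode of squared transverse momentum $L$ is a two-dimensional field of squared mass $L$, and the modes are summed with $\int_0^\infty dL/4\pi$. The conformal scalar gives a real field $\phi$ with $\xi=1/6$. The Maxwell field gives two real fields with $\xi=0$, one being the dual of a two-dimensional Proca field. The Weyl fermion gives a two-dimensional Dirac field with one independent complex component $\chi$. With $\partial_x^{-1}$ the retarded integral, the field equations and stress-energy tensors are
\begin{subequations}\label{modes}
\begin{align}
2\partial_w\phi&=-L\,\partial_x^{-1}\phi-H\partial_x\phi-\xi\,\partial_x^{-1}(\phi\,\partial_x^2H), &
\hat T_{xx}&=(\partial_x\phi)^2-\xi\,\partial_x^2\phi^2,\\
2\partial_w\chi&=-L\,\partial_x^{-1}\chi-H\partial_x\chi-\tfrac12\chi\,\partial_xH, &
\hat T_{xx}&=\tfrac i2\big(\chi^\dagger\partial_x\chi-\partial_x\chi^\dagger\,\chi\big).
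\end{align}
\end{subequations}

Let $W(x,x')$ denote $\braket{\phi(x)\phi(x')}$ or $-\frac i2\braket{\chi(x)\chi^\dagger(x')}$. In the vacuum it is the integral of $e^{-ik(x-x'-i0)}$ over $k>0$, with the measure $dk/4\pi k$ or $-i\,dk/4\pi$ respectively. Three rules follow from \eqref{modes}. Free evolution for a time $\tau$ multiplies $e^{px}$ by $e^{-L\tau/2p}$. An impulse $H=\delta(w-w')e^{\beta x}$ adds to $e^{px}$, at first order, the term $K(p,q)e^{qx}$ with $q=p+\beta$. A term $e^{px+p'x'}$ in the perturbation of $W$ contributes $U(p,p')e^{(p+p')x}$ to $\braket{\hat T_{xx}}$. The functions $K$ and $U$, and a function $S$ needed below, are
\begin{equation}\label{rules}
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|ccc}
 & K(p,q) & U(p,p') & S(p,p')\\ \hline
\phi\;\; & \;\;-\dfrac{pq+\xi(p-q)^2}{2q}\;\; & \;\;pp'-\xi(p+p')^2\;\; & \;\;\dfrac{U(p,p')}{8\pi pp'}\\
\chi\;\; & -\dfrac{p+q}{4} & p-p' & \;\;\dfrac{p-p'}{16\pi}
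\end{array}
\end{equation}

Consider an impulse with exponent $\beta_1>0$, followed by free evolution for a time $\tau_1>0$. It acts on either argument of $W$. We put $p'=ik$ in the first case and $p'=\beta_1+ik$ in the second, with $p=\beta_1-p'$ in both. The two terms then have the same integrand with opposite signs:
\begin{equation}\label{dW}
\begin{split}
\delta W&=\bigg(\int_0^{i\infty}-\int_{\beta_1}^{\beta_1+i\infty}\bigg)dp'\,S(p,p')\,e^{px+p'x'-L\tau_1\omega_1/2}\\
&=\int_0^{\beta_1}dp'\,S(p,p')\,e^{px+p'x'-L\tau_1\omega_1/2},\qquad \omega_1=\frac1p+\frac1{p'}.
\end{split}
\end{equation}
The second line is Cauchy's theorem in the strip $0\le\mathrm{Re}\,p'\le\beta_1$, where $\mathrm{Re}\,\omega_1\ge0$. The segment at infinity is suppressed by the $i0$ prescription. The small arcs around $p'=0$ and $p=0$ vanish by Jordan's lemma in the variables $1/p'$ and $1/p$.

The normalization can be checked at this stage. Applying $U$ and integrating over $L$ gives $\braket{\hat T_{xx}}=c\,\beta_1^4e^{\beta_1x}/24\pi^2\tau_1$, with $c=1/120$, $1/40$ and $1/10$ for the three fields. This agrees with \eqref{linresp}, which for the present perturbation reads $-(c/24\pi^2)\ln(-\Box/\mu^2)\,\partial_x^4H$.

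Now let a second impulse, with exponent $\beta_2>0$, act on \eqref{dW}, followed by free evolution for a time $\tau_2$. The two arguments of $W$ contribute equally. Writing $\beta=\beta_1+\beta_2$, $q=p+\beta_2$ and $\omega_2=1/q+1/p'$, and integrating over the times of both impulses, we obtain
\begin{equation}
2e^{\beta x}\int_0^{\beta_1}dp'\,S(p,p')K(p,q)U(q,p')\int_0^\infty\frac{dL}{4\pi}\int_{\tau_1+\tau_2<w}d\tau_1d\tau_2\,e^{-L(\tau_1\omega_1+\tau_2\omega_2)/2}.
\end{equation}
The integrals over $L$, $\tau_1$ and $\tau_2$ converge to $w\ln(\omega_1/\omega_2)/[2\pi(\omega_1-\omega_2)]$. Since $\omega_1-\omega_2=\beta_2/pq$ and $\omega_1/\omega_2=\beta_1q/\beta p$, the contribution to $\braket{\hat T_{xx}}$ is
\begin{equation}\label{kernel}
-\frac{w\,e^{\beta x}}{16\pi^2\beta_2}\int_0^{\beta_1}dp'\,Q_s\ln\frac{\beta_1q}{\beta p}.
\end{equation}
Here $Q_s=-16\pi pq\,SKU$, summed over polarizations:
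\begin{equation}\label{Q}
\begin{split}
Q_0&=\frac{1}{p'}\Big(pp'-\frac{\beta_1^2}{6}\Big)\Big(pq+\frac{\beta_2^2}{6}\Big)\Big(qp'-\frac{\beta^2}{6}\Big),\\
Q_{1/2}&=\tfrac14\,pq\,(p-p')(p+q)(q-p'),\qquad Q_1=2p^2q^2p'.
\end{split}
\end{equation}
These expressions continue analytically to $\mathrm{Re}\,\beta_i>0$, where both $\omega_i$ keep a positive real part.

The actual source is a superposition of exponentials, $2\theta(x)x^3=\int\frac{d\beta_i}{2\pi i}\,12\beta_i^{-4}e^{\beta_ix}$, along a vertical line in the right half-plane. We integrate \eqref{kernel} against this for $i=1,2$, first over $\beta_1$ at fixed $\beta$. By homogeneity the result is a constant times $\beta^{-2}$, whose inverse Laplace transform is $x$. The constant is found by setting $\beta=1$, $\beta_1=z$ and $p'=zu$, so that $p=z(1-u)$ and $q=1-zu$. Thus
\begin{equation}\label{contour}
\braket{\hat T_{xx}}^{(2)}=-\frac{9J_s}{\pi^2}\,\epsilon^2wx,\qquad
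J_s=\int_{\mathrm{Re}\,z=\frac12}\frac{dz}{2\pi i}\,\frac{1}{z^3(1-z)^5}\int_0^1du\,Q_s\ln\frac{1-zu}{1-u}.
\end{equation}
In the half-plane $\mathrm{Re}\,z\le1/2$ the integrand is $O(|z|^{-3}\ln^2|z|)$ at infinity and is analytic except at $z=0$. Hence $J_s$ is the residue at the origin.

Put $\ell=-\ln(1-u)$, so that the logarithm in \eqref{contour} is $\ell-zu+O(z^2)$. Near $z=0$,
\begin{equation}
\begin{split}
Q_0&=z\Big(1-u-\frac{1}{6u}\Big)\Big[-\frac{1}{36}+z\Big(\frac u3-\frac19\Big)+O(z^2)\Big],\\
Q_{1/2}&=\tfrac14z^2(1-u)(1-2u)+O(z^3),\qquad Q_1=O(z^3).
\end{split}
\end{equation}
Therefore $J_1=0$. With $\int_0^1(1-u)^n\ell\,du=(n+1)^{-2}$ and $\int_0^1\ell\,du/u=\pi^2/6$, the other two residues are
\begin{subequations}
\begin{align}
J_{1/2}&=\frac14\int_0^1(1-u)(1-2u)\,\ell\,du=-\frac{1}{144},\\
J_0&=\int_0^1\Big(1-u-\frac{1}{6u}\Big)\Big[\Big(\frac u3-\frac14\Big)\ell+\frac{u}{36}\Big]du=\frac{3\pi^2-31}{432}.
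\end{align}
\end{subequations}
For a general theory we conclude that
\begin{equation}\label{nu}
N_{20}=\frac{\nu}{\pi^2},\qquad \nu=\frac{31-3\pi^2}{48}\,n_0+\frac{1}{16}\,n_{1/2}.
\end{equation}

The kernel \eqref{kernel} can be tested independently. If the term $-\eta x^2$ in \eqref{hat} is taken as the second source, it must reproduce the value $N_{11}=-c/2\pi^2$ contained in \eqref{lin}. For the Maxwell field, the expansion of \eqref{kernel} in $\beta_2$ contains the term $-w\,\beta_1^3\beta_2^2\,e^{\beta x}/720\pi^2$, which contributes $1/30\pi^2$ to $N_{11}$. The opposite ordering of the two sources gives nothing. On the sphere, $\int dL$ is replaced by $\eta\sum_{l\ge1}(2l+1)$ with $L=\eta\,l(l+1)$. By the Euler-Maclaurin formula this adds $-2\eta/3$ times the first-order integrand at $L=0$, which is $\epsilon/8\pi^2$. The total is $1/30\pi^2-1/12\pi^2=-1/20\pi^2$, as required for $c=1/10$.

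It remains to use the anomaly and the conservation equations, as Christensen and Fulling did in the static case \cite{CF}. Write $P_{20}=-\gamma/\pi^2$. Inserting \eqref{anomaly}, \eqref{Nshell} and \eqref{nu} in \eqref{consr} and comparing the coefficients of $m_p^2M^2/\pi^2r^7$ gives
\begin{equation}
2\gamma=3(c-a)-\nu+3c+\frac c2 .
\end{equation}
With \eqref{charges}, this is
\begin{equation}\label{gamma}
\gamma=\frac{5\pi^2-48}{160}\,n_0+\frac{13}{480}\,n_{1/2}+\frac{1}{15}\,n_1 .
\end{equation}
The term $P_{20}$ of $P$ does not depend on $v$, so \eqref{consv} gives $\Phi_{20}=0$. The stress-energy tensor behind the sharp shell is therefore
\begin{subequations}\label{final}
\begin{align}
\braket{T_{rr}}&=\frac{m_p^2}{\pi^2}\bigg[-\frac{2cM}{r^3(2r-v)^2}+\frac{M^2v}{r^7}\big(\nu+O(\epsilon+\eta)\big)\bigg],\\
\braket{T^v{}_v}&=\frac{m_p^2}{\pi^2}\bigg[\frac{2cM}{r^2v(2r-v)^2}-\frac{M^2}{r^6}\big(\gamma+O(\epsilon+\eta)\big)\bigg],\\
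\braket{T^r{}_v}&=\frac{m_p^2}{\pi^2}\bigg[-\frac{2cM(r-v)}{r^2v^2(2r-v)^2}+\frac{M^2}{vr^5}\,O(\epsilon+\eta)\bigg],\\
\braket{T^\theta{}_\theta}&=\frac{m_p^2}{\pi^2}\bigg[-\frac{cM}{r^3v(2r-v)}+\frac{M^2}{r^6}\Big(c-\frac{3a}{2}+\gamma+O(\epsilon+\eta)\Big)\bigg],
\end{align}
\end{subequations}
where $\epsilon=Mv/r^2$ and $\eta=v/r$.

For the scalar, the fermion and the Maxwell field, $\gamma/c$ equals $\frac34(5\pi^2-48)\simeq1.011$, $13/12$ and $2/3$ respectively. Because the $n_s$ are non-negative, $\gamma/c$ is in general a weighted mean of these three numbers. Every unitary conformal theory thus satisfies
\begin{equation}\label{bounds}
\frac23\,c\le\gamma\le\frac{13}{12}\,c,
\end{equation}
and both bounds are attained.

\section{Quantum-corrected Vaidya geometry}\label{sec:geometry}

Since $\braket{T_{rr}}\ne0$, the corrected metric needs two functions. Following \cite{Bardeen}, we write
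\begin{equation}\label{gmetric}
ds^2=-e^{2\psi}F\,dv^2+2e^{\psi}dv\,dr+r^2d\Omega^2,\qquad F=1-\frac{2\mathcal M(v,r)}{r}.
\end{equation}
The stress-energy tensor of the dust is proportional to $\partial_\mu v\,\partial_\nu v$ and enters only the equation for $G^r{}_v$. To first order in $\hbar$, the equations for $G^v{}_v$ and $G_{rr}$ are
\begin{equation}\label{einstein}
\partial_r\mathcal M=-4\pi r^2P,\qquad \partial_r\psi=4\pi rN.
\end{equation}
We integrate them inward along each ray $v=\mathrm{const}$, starting from $\mathcal M=m(v)$ and $\psi=0$ at past null infinity. No matching across the shell is needed. Behind the sharp shell, \eqref{final} yields
\begin{subequations}\label{metricresult}
\begin{align}
F&=1-\frac{2M}{r}-\frac{8c\,m_p^2M}{\pi\,r\,v(2r-v)}+\frac{8m_p^2M^2}{3\pi r^4}\big(\gamma+O(\epsilon+\eta)\big),\label{F}\\
\psi&=\frac{2c\,m_p^2M}{3\pi r^3}\Big[1+\frac34\,\eta-\frac{6\nu}{5c}\,\epsilon+O\big((\epsilon+\eta)^2\big)\Big].
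\end{align}
\end{subequations}
Differentiating \eqref{F} confirms the equation $\partial_v\mathcal M=4\pi r^2\Phi$ for $G^r{}_v$. The angular equation then follows from the Bianchi identity.

The correction to the curvature is of order $c\,m_p^2M/vr^4$, and it must be small compared with the classical value $M/r^3$. Together with $\epsilon,\eta\ll1$, this restricts \eqref{metricresult} to
\begin{equation}\label{window}
\frac{c\,m_p^2}{r}\ll v\ll\min\Big(r,\frac{r^2}{M}\Big).
\end{equation}
For $M^2\gg c\,m_p^2$, this range is non-empty when
\begin{equation}\label{rstar}
r\gg r_*=(c\,m_p^2M)^{1/3}.
\end{equation}
The radius $r_*$ is also the scale of the inner horizon of \eqref{SBmetric}.

We can now compare the two geometries. The leading correction in \eqref{F} is negative for every unitary theory, whereas all the corrections in \eqref{SBmetric} are positive. Next to the shell, the mass function exceeds $M$ and increases inward. In the range \eqref{window} we have $F<1-2M/r$, so every sphere that is trapped classically is trapped more strongly. This does not rely on the shell being sharp. For any profile and $v>\Delta$, superposition gives
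\begin{equation}
\mathcal M-M=\frac{4c\,m_p^2}{\pi}\int_0^\Delta\frac{dm(v')}{(v-v')(2r-v+v')}+O\Big(\frac{m_p^2M^2}{r^3}\Big),
\end{equation}
and the integral is positive.

The outer root of $F$ gives the apparent horizon. For $c\,m_p^2/M\ll v\ll M$,
\begin{equation}
r_+=2M+\frac{2c\,m_p^2}{\pi v}+\frac{(3c-2\gamma)\,m_p^2}{6\pi M}+O\Big(\frac{m_p^2v}{M^2}\Big).
\end{equation}
It lies outside the Schwarzschild radius, and it recedes as it absorbs the negative flux $\Phi$. In \eqref{SBmetric} the displacement is inward, and its magnitude is smaller by a factor of order $v/M$.

The last term of \eqref{F} has the same form as the term responsible for the inner horizon in \eqref{SBmetric}. By \eqref{bounds}, its coefficient lies between $16c/9\pi$ and $26c/9\pi$, so it is always repulsive. The boost-invariant ansatz instead makes the anomalous part of $c_3$ proportional to $c-a$, which is negative for the photon. Near the shell this term cannot produce an inner horizon, because its ratio to the attractive term is approximately $2\gamma\epsilon/3c\le13\epsilon/18$.

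\section{The semi-classical collapse of a thin shell of null dust}\label{sec:collapse}

We first re-examine the collapse in the static geometry \eqref{SBmetric}, whose mass function we denote by $\mathcal M_s$. Let a dust shell have rest mass $m_0>0$, radius $R(\tau)$ and a flat interior. Let $F_\pm/R$ be the angular extrinsic curvatures on its two sides. The junction conditions \cite{Israel} are
\begin{equation}
F_--F_+=\frac{m_0}{R},\qquad F_-=\sqrt{\dot R^2+1},\qquad F_+^2=\dot R^2+1-\frac{2\mathcal M_s}{R},
\end{equation}
and they give
\begin{equation}\label{Fpm}
F_\mp=\frac{\mathcal M_s(R)}{m_0}\pm\frac{m_0}{2R}.
\end{equation}
As $R\to0$ we have $\mathcal M_s\simeq-c_3m_p^2M^2/2R^3$, so the expression for $F_-$ tends to $-\infty$. Since $F_-\ge1$, no shell reaches the center, whatever its rest mass. The additional condition $R\ge m_0$ imposed on turning points in \cite{SB} is the condition $F_+\ge0$. But $F_+$ can change sign smoothly in the trapped region, as is familiar for charged shells \cite{Boulware}. In that model, then, the avoidance of the center is a consequence of the assumed stress-energy tensor alone.

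We now use the calculated tensor. Conservation of the stress-energy tensor of null dust implies that each layer moves along the null geodesics $v=\mathrm{const}$ of \eqref{gmetric}. Their tangent $-\nabla^\mu v=-e^{-\psi}(\partial_r)^\mu$ is a null gradient, so it is affinely parametrized, and
\begin{equation}\label{geodesic}
\frac{dr}{d\lambda}=-e^{-\psi}.
\end{equation}
The mass function does not appear here. The motion is governed by $\braket{T_{rr}}$, which is the component that has a finite thin-shell limit. For any boost-invariant source, $\psi=0$ and \eqref{geodesic} is the classical equation.

Inserting \eqref{Nshell} in \eqref{einstein} gives $\psi=2c\,m_p^2m/3\pi r^3$ on the layer that encloses the mass $m$. Its equation of motion is
\begin{equation}\label{eom}
\frac{dr}{d\lambda}=-1+\frac{2c\,m_p^2\,m}{3\pi r^3},\qquad
\frac{d^2r}{d\lambda^2}=\frac{2c\,m_p^2\,m}{\pi r^4}.
\end{equation}
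The quantum terms have relative corrections of order $\Delta/r$ and $M\Delta/r^2$, which vanish for a thin shell. To first order in $\hbar$, \eqref{eom} is therefore exact in $M/r$ and independent of the profile. It has the same form outside and inside the horizon, and it involves the field theory only through $c$.

The vacuum thus decelerates every layer, and the outermost layer most strongly. A layer reaches the radius $r$ with the affine delay
\begin{equation}
\delta\lambda=\int_r^\infty\psi\,dr'=\frac{c\,m_p^2\,m}{3\pi r^2}.
\end{equation}
The effect is four-dimensional. It comes from $L\sim1$ in \eqref{modes}, that is, from angular momenta $l\sim\sqrt{r/\Delta}$. In the two-dimensional model \cite{Hiscock}, the corresponding component vanishes on the shell.

For $r\gg r_*$ the deceleration is small. The shell crosses its Schwarzschild radius and continues inward, and the spheres just behind it remain trapped. At $r\sim r_*$ the correction in \eqref{eom} is of order one, but there the range \eqref{window} closes and higher orders in $\hbar$ cannot be neglected. The zero of $dr/d\lambda$ in \eqref{eom} should therefore not be read as a prediction of a bounce.

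\section{Conclusion and remarks}

We have calculated the in-vacuum stress-energy tensor of an arbitrary unitary conformal field theory next to a collapsing null shell, together with its first-order backreaction. The calculation is possible in the strong-field region because the Penrose limit along an ingoing radial ray is flat. It replaces the static, boost-invariant tensor assumed in \cite{SB,AA} by the tensor of the state that the collapse actually produces.

The resulting picture differs from that of the static model. There, the mass function decreases inward and vanishes below an inner horizon, and a massless shell is reflected where it vanishes. Here, the mass function next to the shell increases inward. The vacuum does oppose the collapse, but it does so through a negative null energy along the shell, which the static model omits. Both signs follow from $c>0$. The term in $M^2/r^4$ is repulsive in every unitary theory, with the coefficient \eqref{gamma}, and it is subleading near the shell.

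Several questions remain open. The end state at $r\lesssim r_*$ requires more than the first order in $\hbar$. Our expansion does not cover the region $v\gtrsim r^2/M$ far behind the shell, so it does not exclude an inner horizon there. It would be interesting to connect \eqref{final} with the numerical results of \cite{Jiang} in that region. We have not calculated the tensor for a massive shell, for which the static case \cite{Arrechea} indicates a sensitivity to the thickness. Finally, \eqref{final} provides an analytic test for mode-sum calculations with conformal fields and for effective actions used to model the formation of black holes.

\end{document}
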